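\documentclass[12pt]{iopart}

\begin{document}

\title[An atom inside and outside a cylindrical shell]{Van der Waals
interaction of an atom inside and outside a cylindrical shell with
application to nanotubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximate computations have indicated that a hydrogen atom is bound
more strongly inside a multi-wall carbon nanotube than outside it.
We prove this ordering in the nonretarded Lifshitz theory, using
neither the proximity force approximation nor additive summation.
The proof holds for every internal radius $R_0$, wall thickness,
temperature and atom-wall separation $a\leq R_0$. The wall may be
isotropic, or uniaxial with a normal permittivity that exceeds the
tangential one by at most unity. The internal free energy lies below
both the external one and the free energy ${\cal F}^p$ near a plate
of the same thickness by at least $0.09\,a|{\cal F}^p|/(4R_0-3a)$.
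The order $a/R_0$ of this relative gap is optimal.
\end{abstract}

\section*{}
The use of carbon nanotubes for hydrogen storage raises the question
of which side of the wall attracts an atom more strongly.
In Refs.~\cite{1,2} a multi-wall nanotube was treated as a long
uniaxial shell of internal radius $R_0$, thickness $d$ and external
radius $R=R_0+d$. Its permittivity is $\varepsilon_x$ along the layers
and $\varepsilon_z$ along the normal. For selected tubes, with the
atom 3\,nm from the wall, the internal position was found to have the
lower free energy. The external energy was obtained in the proximity
force approximation and the internal one by additive summation.
Neither method has a rigorous error bound, and for a gently curved
wall their errors can be of the same order as the difference sought.

Much is known about each position separately. There are exact mode
expansions for isotropic cylinders and cavities \cite{3,4,5} and for
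both sides of an ideal metal shell \cite{6,7}. The retarded potential
outside an isotropic hollow fibre was recently studied numerically and
asymptotically \cite{8}. Computations for particular single-wall
nanotubes also favour the interior \cite{9}. The derivative expansion
\cite{10,11} gives curvature corrections near an isotropic body at
small separations. Finally, the electrostatic response of a body grows
when the body is enlarged \cite{12}. This settles the question for
ideal metals and infinitely thick isotropic walls, by comparison with a
semispace. It does not apply to a penetrable wall of finite thickness,
because the concave, flat and convex walls do not contain one another.

In this paper we prove the ordering for such walls at all radii and
separations, with an explicit gap that is uniform in the material.
We work in the nonretarded (van der Waals) regime, to which the
interatomic potentials summed in Ref.~\cite{2} also belong. The tools
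are the Riccati equation of the variable phase method \cite{13} and
classical product formulas for Bessel functions \cite{14}. The new step
is a comparison between one mode of one geometry and a positive mixture
of modes of another.

Let an atom or molecule with isotropic polarizability
$\alpha(i\xi)\geq0$ be at a separation $a$ from the wall, where
$0<a\leq R_0$. We measure the coordinate $s$ from the atom along the
normal, so that the wall occupies $a<s<a+d$. We consider three
configurations: a plate ($p$), the interior of the tube ($int$) and its
exterior ($ext$). The distance from the axis is $\rho=\rho_i+s$ in the
second case and $\rho=\rho_e-s$ in the third, with $\rho_i=R_0-a$ and
$\rho_e=R+a$.

The permittivities $\varepsilon_{x,z}(i\xi)\geq1$ may be any bounded
piecewise continuous functions of $s$, the same in all three
configurations and equal to unity outside the wall. If the wall is
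homogeneous, or symmetric about its middle surface, then $int$ and
$ext$ are the two sides of one tube. We put
$\chi_{x,z}=\varepsilon_{x,z}-1$ and $\eta=1-1/\varepsilon_z$, and assume
\begin{equation}
\varepsilon_z\leq\varepsilon_x+2\eta .
\label{hyp}
\end{equation}
This holds automatically if $\varepsilon_z\leq2$, and hence whenever
$\varepsilon_z\leq\varepsilon_x+1$. In particular, it covers all
isotropic materials and all those which polarize more easily along the
layers than across them.

In Gaussian units the nonretarded free energy is
\begin{equation}
\fl
{\cal F}=-k_BT\sum_{l=0}^{\infty}{}^{\prime}\,\alpha(i\xi_l)W(i\xi_l),
\qquad
W=4\pi\,\nabla_1\!\cdot\!\nabla_2
\left[{\cal G}_0-{\cal G}\right]({\bf r}_1,{\bf r}_2).
\label{free}
\end{equation}
Here $\xi_l=2\pi k_BTl/\hbar$, the term $l=0$ has weight $1/2$, and both
points are set at the atom after differentiation. The function
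${\cal G}$ is the Green function of $-\nabla\cdot\hat\varepsilon\nabla$,
and ${\cal G}_0$ is its vacuum counterpart. For the plate,
\begin{equation}
W^p=\int_0^\infty dq\,q\,t(q),\qquad t(q)=2q\,r_{\|}(q)\,e^{-2qa},
\label{plate}
\end{equation}
where $r_{\|}$ is the electrostatic reflection coefficient. If the
plate is homogeneous,
\[
r_{\|}(q)=\frac{\varepsilon_x\varepsilon_z-1}
{\varepsilon_x\varepsilon_z+1+2\sqrt{\varepsilon_x\varepsilon_z}\,
\coth(qd\sqrt{\varepsilon_x/\varepsilon_z})}.
\]

To state the results, we introduce the following functions of $y\geq0$,
none of which depends on the material:
\begin{eqnarray}
&&\gamma=I_1(y)/I_0(y),\qquad G=\pi e^{-2y}I_0^2(y),\qquad
E=G\left(\frac34+2y\gamma\right),
\nonumber\\
&&A=G\,(1+2y\gamma-L),\qquad
L=\frac1\pi\max\left\{\frac12,\frac{1+\gamma^2}{1+4y}\right\},
\label{defs}\\
&&B=\min\{E,3/2\}.
\nonumber
\end{eqnarray}
We shall prove that at each frequency
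\begin{eqnarray}
&&W^{int}\geq\int_0^\infty dq\,q\,t(q)\,A(q\rho_i),
\label{int}\\
&&W^{ext}\leq\int_0^\infty dq\,q\,t(q)\,B(qR_0).
\label{ext}
\end{eqnarray}
From these bounds we obtain our main result. {\it If condition
(\ref{hyp}) holds at the Matsubara frequencies, then for all $R_0$,
$d$, $T$ and $0<a\leq R_0$}
\begin{equation}
{\cal F}^{int}\leq\min\{{\cal F}^{ext},{\cal F}^{p}\}
-\frac{0.09\,a}{4R_0-3a}\,|{\cal F}^{p}|.
\label{main}
\end{equation}

We begin the proof with the exact mode expansion. In all three
configurations a mode of the potential satisfies
\begin{equation}
(\sigma\varepsilon_z\phi')'=\sigma\varepsilon_xp^2\phi ,
\label{ode}
\end{equation}
where a prime denotes $d/ds$. For the plate $\sigma=1$ and $p=q$.
For the tube $\sigma=\rho$ and $p^2=k^2+m^2/\rho^2$, with axial wave
number $k>0$ and integer azimuthal number $m$. Let $f$ be the vacuum
solution that is regular behind the wall, and $g$ the one that is
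regular on the side of the atom:
\[
\fl
(f,g)^p=\left(e^{-qs},\frac{e^{qs}}{2q}\right),\qquad
(f,g)^{int}=(K_m,I_m),\qquad (f,g)^{ext}=(I_m,K_m).
\]
The Bessel functions have the argument $k\rho$, and in each case
$\sigma(fg'-f'g)=1$. Let $\phi$ be proportional to $f$ behind the wall
and equal to $f-tg$ in front of it. This defines the amplitude $t$,
which for the plate is the $t(q)$ of Eq.~(\ref{plate}). For the tube,
each mode contributes $t_mg(\rho_1)g(\rho_2)/(4\pi^2)$ to the Fourier
expansion of ${\cal G}_0-{\cal G}$. Counting both signs of the axial
wave number, we have
\begin{equation}
\fl
W=\frac2\pi\int_0^\infty dk\sum_{m=-\infty}^{\infty}n_mt_m,
\qquad
n_m=g_m'^2+p^2g_m^2
=k^2\left(g_m^2+\frac{g_{m-1}^2+g_{m+1}^2}{2}\right),
\label{modes}
\end{equation}
where $n_m$ is evaluated at the atom.

By Eq.~(\ref{ode}), the solution $\phi$ has no zeros. We define
\[
w=\sigma f^2,\qquad \lambda=-f'/f>0,\qquad
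Y=-w\left(\varepsilon_z\phi'/\phi+\lambda\right).
\]
The function $Y$ is continuous, and differentiation gives
\begin{equation}
-Y'=(\chi_xp^2+\eta\lambda^2)w+2\eta\lambda Y
-\frac{Y^2}{\varepsilon_zw},\qquad Y(a+d)=0.
\label{ric}
\end{equation}
Let $M$ be an upper bound for $\chi_x$ and $\chi_z$. Since
$-(\lambda w)'=(\lambda^2+p^2)w$, the functions $0$ and $M\lambda w$ are a
subsolution and a supersolution of Eq.~(\ref{ric}). Thus
$0\leq Y\leq M\lambda w$, which justifies the termwise differentiations
below. In front of the wall, substitution of $\phi=f-tg$ yields
\begin{equation}
t=\frac{Y}{1+Yg/f}\leq Y .
\label{tY}
\end{equation}
Moreover, $Y\to t$ at the far end of this region (the axis in the
internal case, $s\to-\infty$ otherwise), because $g/f\to0$ there.

We now derive the comparison rule on which the proof rests. Take a
family of modes of one geometry, with nonnegative weights independent
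of $s$. Denote the weighted sum by a bar, and put
$\langle X\rangle=\overline{wX}/\bar w$ and
$\delta X=X-\langle X\rangle$. With $v=Y/w$, $\Lambda=\langle\lambda\rangle$
and $V=\langle(\delta\lambda)^2\rangle$, summation of Eq.~(\ref{ric}) gives
\[
\fl
-\bar Y'=\bar w\left(\chi_x\langle p^2\rangle+\eta\Lambda^2\right)
+2\eta\Lambda\bar Y-\frac{\bar Y^2}{\varepsilon_z\bar w}
+\bar w\left\langle\eta(\delta\lambda)^2+2\eta\,\delta\lambda\,\delta v
-\frac{(\delta v)^2}{\varepsilon_z}\right\rangle .
\]
On completing the square in $\delta v$, we see that the last average is
at most $(\eta+\eta^2\varepsilon_z)V=\chi_zV$. By condition (\ref{hyp}),
this is at most $(\chi_x+2\eta)V$. Therefore
\begin{eqnarray}
&&-\bar Y'\leq\chi_xP+\eta N+2\eta\Lambda\bar Y
-\frac{\bar Y^2}{\varepsilon_z\bar w},
\label{avg}\\
&&P=\bar w\left(\langle p^2\rangle+V\right),\qquad
N=\bar w\left(\langle\lambda^2\rangle+V\right).
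\nonumber
\end{eqnarray}
For a single weighted mode, (\ref{avg}) is an equality. Its right-hand
side is nondecreasing in each of $\bar w$, $P$, $N$ and $\Lambda$.
This gives the rule. {\it If on an interval $s_0\leq s\leq a+d$ these
four quantities for a family do not exceed those for a single weighted
mode, possibly of another geometry, then the same is true of $\bar Y$.}
Indeed, the excess $\Delta$ of the first $\bar Y$ over the second
satisfies $-\Delta'\leq\beta\Delta$ with a bounded function $\beta(s)$,
and $\Delta(a+d)=0$. Hence $\Delta\leq0$.

To apply the rule we need some facts about Bessel functions. For a
cylindrical mode,
$\partial_\rho[\rho^2f^2(\lambda^2-p^2)]=-2k^2\rho f^2$. The bracket
vanishes at infinity for $K_m$ and on the axis for $I_m$. Therefore
\begin{equation}
\lambda\geq p\quad\mbox{for }f=K_m,\qquad
\lambda\leq p\quad\mbox{for }f=I_m .
\label{lp}
\end{equation}
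With $u=k\cosh\tau$, Nicholson's formula, the addition theorem and the
Laplace representation of $K_0$ read \cite{14}
\begin{eqnarray}
&&K_m^2(k\rho)=\int_{-\infty}^{\infty}d\tau\,e^{2m\tau}K_0(2u\rho),
\qquad
\sum_me^{2m\tau}I_m^2(k\rho)=I_0(2u\rho),
\nonumber\\
&&K_0(2u\rho)=\int_u^\infty\frac{e^{-2q\rho}\,dq}{\sqrt{q^2-u^2}} .
\nonumber
\end{eqnarray}
It follows that
\begin{equation}
K_m^2(k\rho)=\int_0^\infty dq\,h_me^{-2q\rho},\qquad
n_m^{ext}=\int_0^\infty dq\,j_me^{-2q\rho_e},
\label{lap}
\end{equation}
where the nonnegative kernels are
\[
h_m(q,k)=\int_{u<q}\frac{e^{2m\tau}d\tau}{\sqrt{q^2-u^2}},\qquad
j_m(q,k)=\int_{u<q}\frac{2u^2e^{2m\tau}d\tau}{\sqrt{q^2-u^2}} .
\]

The sums of these kernels over all modes can be found in closed form.
The addition theorem gives
$\sum_me^{2m\tau}n_m^{int}=2u^2I_0(2u\rho_i)$, and for a function of $u$
one has $\int_0^\infty dk\int d\tau=\pi\int_0^\infty du$. Both sums below
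therefore reduce to $2\pi\int_0^qdu\,u^2I_0(2u\rho)/\sqrt{q^2-u^2}$, with
$\rho=\rho_i$ in the first. We put $u=q\cos\theta$ and use
$\int_0^{\pi/2}d\theta\,I_0(2y\cos\theta)\cos2n\theta=\pi I_n^2(y)/2$
\cite{14} for $n=0,1$. With $S(y)=I_0^2(y)+I_1^2(y)$, the result is
\begin{equation}
\fl
\int_0^\infty dk\sum_mh_mn_m^{int}=\frac{\pi^2}{2}q^2S(q\rho_i),
\qquad
\int_0^\infty dk\sum_mj_mI_m^2(k\rho)=\frac{\pi^2}{2}q^2S(q\rho).
\label{sum}
\end{equation}

Next we estimate the functions (\ref{defs}), denoting $d/dy$ by a dot.
The ratio $\gamma$ satisfies $\dot\gamma=1-\gamma^2-\gamma/y$. It
increases, since $\dot\gamma$ is the variance of $\cos\theta$ with the
weight $e^{y\cos\theta}$. The function
$\gamma/y=\sum_n2/(y^2+x_n^2)$, where $x_n$ are the positive zeros of
$J_0$, decreases from $1/2$. Thus $0\leq\dot\gamma\leq\gamma/y\leq1/2$,
and so $y(1-\gamma^2)\leq2\gamma$. For $\zeta=y(1-\gamma)$ we then have
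\begin{equation}
\zeta\leq\frac{2\gamma}{1+\gamma}\leq\frac{1+\gamma}{2},
\qquad \zeta\leq\frac23 .
\label{zeta}
\end{equation}
To obtain the last bound, note that $\zeta(0)=0$ and
$\dot\zeta=1-(1+\gamma)\zeta$. Wherever $\dot\zeta\geq0$, one has
$\zeta\leq\min\{1,2\gamma\}/(1+\gamma)\leq2/3$, so $\zeta$ cannot rise
above this value.

Let $\psi=\pi ye^{-2y}S=yG(1+\gamma^2)$. Differentiation and
Eq.~(\ref{zeta}) give
\[
\fl
\dot\psi=G(1-\gamma)(1+\gamma-2\zeta)\geq0,\qquad
\dot E=-2G(1-\gamma)\left(\frac34-\zeta\right)<0 .
\]
Both $\psi$ and $E$ tend to unity as $y\to\infty$. Hence $B$ is
nonincreasing, and
\begin{equation}
\psi\leq1,\qquad B\geq1,\qquad
G\geq\frac{E}{1+2y}\geq\frac{1}{1+2y}.
\label{mono}
\end{equation}

We can now treat the atom outside the tube. Fix $q$ and give the
external modes the weights $2e^{-2q\rho_e}j_m(q,k)\,dk/(\pi q)$.
By Eqs.~(\ref{modes}) and (\ref{lap}),
$W^{ext}=\int_0^\infty dq\,q\,\bar t$. By Eq.~(\ref{sum}),
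$\overline{f^2}$ is proportional to $S(y)$ with $y=q\rho$, and
\[
\bar w=\psi(y)e^{-2qs},\qquad \Lambda=\frac{q\dot S}{2S}\leq q .
\]
Here we used $\dot S=4I_0I_1-2I_1^2/y\leq2S$. Each mode obeys
$\partial_\rho(\rho\,\partial_\rho f^2)=2(p^2+\lambda^2)w$. Together with
Eq.~(\ref{lp}), this gives
\[
\fl
N\leq P=\bar w\left(\langle p^2+\lambda^2\rangle-\Lambda^2\right)
=q^2b(y)e^{-2qs},\qquad
b=\pi e^{-2y}\left[\frac{y\ddot S+\dot S}{2}
-\frac{y\dot S^2}{4S}\right].
\]
Since $y\ddot S+\dot S=4yS-4I_0I_1+4I_1^2/y$, we can rearrange $b$ as
\begin{equation}
b=G\left[y(1+\gamma^2)+\frac{\gamma^2}{y}
+\frac{y\dot\gamma^2}{1+\gamma^2}\right].
\label{b}
\end{equation}

From $0\leq\dot\gamma\leq\gamma/y\leq1/2$ we get $b\leq3\psi/2\leq3/2$.
The same inequalities show that the last two terms in the bracket add
up to at most $\gamma(\gamma/y+\dot\gamma)=\gamma(1-\gamma^2)$. The first
term equals $2y\gamma+\zeta(1-\gamma)$. Using Eq.~(\ref{zeta}) and
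maximizing each term over $0\leq\gamma\leq1$, we find
\[
\fl
\frac bG-2y\gamma\leq\frac{2\gamma(1-\gamma)}{1+\gamma}
+\gamma(1-\gamma^2)\leq6-4\sqrt2+\frac{2}{3\sqrt3}<\frac34 .
\]
Thus $b(y)\leq B(y)\leq B(qR_0)$ for all $\rho\geq R_0$. All four
quantities of our family are therefore bounded by those of the single
plate mode $q$ taken with the weight $B(qR_0)$. The comparison rule and
Eq.~(\ref{tY}), with $s\to-\infty$, give $\bar t\leq B(qR_0)\,t(q)$.
This proves Eq.~(\ref{ext}).

For the atom inside the tube the roles are reversed, and one
cylindrical mode is compared with a family of plate modes. The
substitution $k\sinh\tau=\sqrt{q^2-k^2}\,\sin\theta$ gives
\begin{equation}
h_m=\frac2k\int_0^{\pi/2}d\theta\,\frac{\cosh2m\tau}{\cosh\tau},
\qquad q>k .
\label{h}
\end{equation}
As a function of $q$, the kernel $h_m$ jumps from zero to $\pi/k$ at
$q=k$. Beyond this point it increases if $m\neq0$ and decreases if
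$m=0$. Integration by parts in Eq.~(\ref{lap}) gives
$w=\rho K_m^2=\frac12\int e^{-2q\rho}\,dh_m$, where the Stieltjes
measure $dh_m$ in the variable $q$ includes the jump.

For $m\neq0$ this measure is positive, and we give the plate modes the
weights $\frac12e^{-2q\rho_i}dh_m$. This family has $\bar w=w$, and each
of its members has $p=\lambda=q$. Differentiating $\bar w$ and using
Bessel's equation, we obtain
\begin{eqnarray}
&&\Lambda=-\frac{w'}{2w}=\lambda-\frac{1}{2\rho},\qquad \Lambda'=-2V,
\nonumber\\
&&P=N=w(\Lambda^2-\Lambda')=\sqrt w\,(\sqrt w)''
=w\left(p^2-\frac{1}{4\rho^2}\right),
\nonumber
\end{eqnarray}
where $w$, $p$ and $\lambda$ now refer to the cylindrical mode. By
Eq.~(\ref{lp}), these quantities do not exceed $\lambda$, $wp^2$ and
$w\lambda^2$, respectively. The comparison rule and Eq.~(\ref{tY}), with
$\rho\to0$, give
\begin{equation}
t_m\geq\frac12\int t(q)\,e^{-2q\rho_i}\,dh_m,\qquad m\neq0 .
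\label{tm}
\end{equation}

To sum these bounds, put $y=q\rho_i$. The derivative with respect to $q$
of the first sum in Eq.~(\ref{sum}) is $\pi^2q(I_0^2+2yI_0I_1)$. The
term $m=0$ of that sum can grow only through the jump of $h_0$, so its
increment is at most $(\pi/q)\,n_0^{int}|_{k=q}\,dq=\pi qS(y)\,dq$.
Equations (\ref{modes}) and (\ref{tm}) then give
\begin{equation}
W^{int}_{m\neq0}\geq\int_0^\infty dq\,q\,t(q)\,
G\left[1+2y\gamma-\frac{1+\gamma^2}{\pi}\right].
\label{nonzero}
\end{equation}

The mode $m=0$ needs a separate estimate. Jensen's inequality, applied
with the weight $e^{-x}/\sqrt{\pi x}$, gives
\begin{equation}
e^zK_0(z)=\int_0^\infty\frac{e^{-x}\,dx}{\sqrt{x(2z+x)}}
\geq\sqrt{\frac{2\pi}{4z+1}} .
\label{K0}
\end{equation}
For $y=k\rho_i>0$ we put
\[
\mu=\min\left\{\frac{4y}{1+4y},\frac{1+\gamma^2}{2}\right\},
\qquad C=\frac{\pi\mu}{2k}\,e^{-2y}.
\]
By Eq.~(\ref{K0}), $w=\rho K_0^2(k\rho)\geq Ce^{-2ks}$ for $s\geq0$.
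In addition, $p=k$ and $\lambda\geq k$. By the comparison rule, $Y(0)$
for this mode is at least $C$ times its value for the plate mode $q=k$.
At $s=0$ the ratio $g/f$ equals $I_0(y)/K_0(y)$ for the tube and $1/(2k)$
for the plate. From Eq.~(\ref{K0}) and $\psi\leq1$,
\[
\left(\pi e^{-2y}\frac{I_0}{K_0}\right)^2
\leq\frac{(1+4y)G}{2}\leq\frac{1+4y}{2y(1+\gamma^2)}\leq\frac{1}{\mu^2},
\]
that is, $I_0/K_0\leq1/(2kC)$. Equation (\ref{tY}) now gives
$t_0\geq C\,t(k)$. This is also true on the axis, where $\mu=0$.

Since $n_0^{int}=k^2S(y)$, the mode $m=0$ adds at least
$\mu(1+\gamma^2)/\pi$ to the bracket in Eq.~(\ref{nonzero}). Finally,
\[
(1-\mu)(1+\gamma^2)=
\max\left\{\frac{1+\gamma^2}{1+4y},\frac{1-\gamma^4}{2}\right\}
\leq\pi L,
\]
which proves Eq.~(\ref{int}).

It remains to compare the two bounds. We claim that
\begin{equation}
A(y)-B(y)\geq\frac{0.09}{1+2y},\qquad y\geq0 .
\label{gap}
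\end{equation}
Note that $A-E=(1/4-L)G$ and $\gamma\leq\min\{1,y/2\}$.
For $y\geq1/3$, the bound $\gamma^2\leq y/2$ gives $L=1/(2\pi)$. The claim
then follows from Eq.~(\ref{mono}), because $1/4-1/(2\pi)>0.09$.
For $1/7\leq y\leq1/3$, we have $\pi L\leq(37/36)(7/11)$, so that
$1/4-L>0.04$. Also $(1+2y)G\geq\pi(1+2y)e^{-2y}\geq(5\pi/3)e^{-2/3}>2.6$,
and the product of these two numbers exceeds $0.09$.
For $y\leq1/7$, we have $L\leq1/\pi$, whence
$A\geq(\pi-1)e^{-2/7}>1.6\geq B+0.1$.

Since $B(q\rho_i)\geq B(qR_0)\geq1$, Eqs.~(\ref{plate}), (\ref{int}),
(\ref{ext}) and (\ref{gap}) imply
\begin{equation}
W^{int}-\max\{W^{ext},W^p\}\geq
0.09\int_0^\infty\frac{q\,t(q)\,dq}{1+2q\rho_i}.
\label{diff}
\end{equation}
To estimate the integral, write $Y=q^2e^{-2qs}U$ for the plate.
Equations (\ref{ric}) and (\ref{tY}) become
\[
\fl
-U'=\chi_x+\eta-\frac{2qU+q^2U^2}{\varepsilon_z},\qquad U(a+d)=0,\qquad
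t(q)=\frac{q^2e^{-2qa}\,U(a)}{1+qU(a)/2}.
\]
The right-hand side of the differential equation is nonincreasing in
$q$, and hence so is $U(a)$. Thus $q\,t(q)$ equals $q^3e^{-2qa}$ times a
nonincreasing function. The mean of $q$ with the weight $q\,t(q)$ is
therefore at most its mean with the weight $q^3e^{-2qa}$, which is $2/a$.
By Jensen's inequality, the integral in Eq.~(\ref{diff}) is at least
\[
\frac{W^p}{1+4\rho_i/a}=\frac{aW^p}{4R_0-3a}.
\]
Multiplying by $k_BT\alpha(i\xi_l)$ and summing over $l$, we arrive at
Eq.~(\ref{main}).

The proof works frequency by frequency, so it also covers $T=0$, where
the sum becomes an integral. No constant in Eqs.~(\ref{int})--(\ref{main})
depends on the permittivities. The zero-frequency term of a conducting
wall such as graphite is therefore included as the limit
$\varepsilon_x\to\infty$, in which every amplitude $t$ converges
monotonically.

The order of the gap in Eq.~(\ref{main}) cannot be improved. For an
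ideal metal and $a\ll R_0$, the nonretarded expansion of Ref.~\cite{10}
gives ${\cal F}^{int}/{\cal F}^p\approx1+a/(2R_0)$ and
${\cal F}^{ext}/{\cal F}^p\approx1-a/(2R)$. The constant $0.09$ is not
optimal, and Eqs.~(\ref{int}) and (\ref{ext}) can give much more. For
example, when $a=R_0$ the internal atom lies on the axis, and they give
$|{\cal F}^{int}|\geq(\pi-1)|{\cal F}^p|\geq1.42\,|{\cal F}^{ext}|$ for any
wall thickness.

Our result has the usual limitations of a local macroscopic
description, which requires $a$ to be large compared with the lattice
spacing. We have not tested condition (\ref{hyp}) against tabulated
optical data. Equation (\ref{free}) is the limit of the full Lifshitz
theory for small systems, and its term $l=0$ is the classical
high-temperature limit. In the retarded region between them the two
polarizations are coupled by the curved wall, and we have not proved
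the inequality there.

Within the van der Waals regime, the preference for the interior found
in Refs.~\cite{1,2} is thus an exact property of every tube satisfying
condition (\ref{hyp}). It holds for hydrogen and for any other
isotropic ground-state particle, whatever the size of the tube and the
strength of the many-body screening in its wall.

\section*{References}
\numrefs{99}
\bibitem{1}
Blagov E V, Klimchitskaya G L and Mostepanenko V M 2005
{\it Phys. Rev.} B {\bf 71} 235401
\bibitem{2}
Klimchitskaya G L, Blagov E V and Mostepanenko V M 2006
{\it Preprint} quant-ph/0601032
\bibitem{3}
Nabutovskii V M, Belosludov V R and Korotkikh A M 1979
{\it Sov. Phys. JETP} {\bf 50} 352
\bibitem{4}
Marvin A M and Toigo F 1982 {\it Phys. Rev.} A {\bf 25} 782
\bibitem{5}
Sernelius B E 2014 {\it Preprint} arXiv:1409.2374
\bibitem{6}
Bezerra V B, Bezerra de Mello E R, Klimchitskaya G L,
Mostepanenko V M and Saharian A A 2011
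{\it Eur. Phys. J.} C {\bf 71} 1614
\bibitem{7}
Rodriguez-Lopez P, Emig T, Noruzifar E and Zandi R 2015
{\it Phys. Rev.} A {\bf 91} 012516
\bibitem{8}
Beverungen B, Reiche D, Busch K and Intravaia F 2025
{\it Preprint} arXiv:2512.11603
\bibitem{9}
Bondarev I V and Lambin P 2005 {\it Phys. Rev.} B {\bf 72} 035451
\bibitem{10}
Bimonte G, Emig T and Kardar M 2014
{\it Phys. Rev.} D {\bf 90} 081702
\bibitem{11}
Bimonte G and Emig T 2025 {\it Preprint} arXiv:2506.20327
\bibitem{12}
Zhang L, Monticone F and Miller O D 2022
{\it Preprint} arXiv:2211.04457
\bibitem{13}
Calogero F 1967 {\it Variable Phase Approach to Potential Scattering}
(New York: Academic Press)
\bibitem{14}
Olver F W J, Lozier D W, Boisvert R F and Clark C W (ed) 2010
{\it NIST Handbook of Mathematical Functions}
(Cambridge: Cambridge University Press) ch~10
\endnumrefs
\end{document}
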